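\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\MSW}{\mathrm{MSW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\msw}{\textnormal{\textsc{MSWwithinEF1}}}
\newcommand{\mswx}{\textnormal{\textsc{MSWwithinEFX}}}
\newcommand{\Offer}{\textnormal{\textsc{Offer}}}

\title{Tight Approximability of Welfare Maximization\\ within EF1 and EFX Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $m$ indivisible goods are divided among $n$ agents with additive valuations, many allocations may be fair, and their social welfare can differ widely. We ask how well the best of them can be approximated when fairness means envy-freeness up to one item (EF1) or up to any item (EFX). Bu, Li, Liu, Song and Tao (EC 2025) left polynomial gaps for EF1, and their EFX algorithms for more than two agents take pseudo-polynomial time.

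We determine the optimal exponent of the polynomial-time approximation ratio for both notions when $n$ is part of the input. Specifically:
(1) Under EF1, it is NP-hard to achieve ratio $n^{1-\epsilon}$, or $n^{1/2-\epsilon}$ for normalized valuations. Both exponents are optimal; the previous ones were $1/2$ and $1/3$.
(2) Under EFX, ratios $(1+\epsilon)n$ and, for normalized valuations, $5\sqrt n$ are achievable in polynomial time. Two agents admit an FPTAS.
(3) For a constant number of agents, EF1 admits a polynomial-time $O(n^{2/3})$-approximation, while ratios $\Omega(n^{0.55})$ and, for normalized valuations, $\Omega(n^{0.46})$ are NP-hard.
(4) The price of EFX for unnormalized valuations is exactly $n$.
\end{abstract}

\section{Introduction}
\emph{Fair allocation} concerns the division of resources among agents whose preferences differ. A fairness requirement rarely singles out one outcome, so a planner can still choose among the fair outcomes by their efficiency. This paper studies the computational cost of that choice when the resources are indivisible.

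\paragraph{Fairness notions.}
Envy cannot always be avoided with indivisible goods. \emph{Envy-freeness up to one item} (EF1)~\cite{LMMS,Bud} tolerates envy that disappears when a suitable item is deleted from the envied bundle. \emph{Envy-freeness up to any item} (EFX)~\cite{CKM} tolerates it only if deleting any item will do.

\paragraph{Finding the best fair allocation.}
We measure efficiency by \emph{utilitarian social welfare}, the sum of the agents' utilities. Bu, Li, Liu, Song and Tao~\cite{BLLST} studied its maximization under both notions. For EF1, the known approximation ratios are $n$ in general and $O(\sqrt n)$ for normalized valuations, while the known hardness factors are only $n^{1/2-\epsilon}$ and $n^{1/3-\epsilon}$. For EFX the exponents match, but the algorithms of~\cite{BLLST} are only pseudo-polynomial.

All of these algorithms are analyzed against the optimum \emph{without} a fairness constraint. Such an analysis cannot give a ratio below the price of fairness. This leads to our question:
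\begin{center}
\emph{Can a polynomial-time algorithm attain the price of EF1/EFX as its\\ approximation ratio, and can it do substantially better?}
\end{center}

\section{Our Results}
As in~\cite{BLLST}, we call the two problems \msw{} and \mswx. Table~\ref{tab} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll|ll|ll}
\hline
 & & \multicolumn{2}{c|}{\bf Positive results} & \multicolumn{2}{c}{\bf Negative results}\\
$n$ & utility & before & here & before & here\\
\hline
\multicolumn{6}{c}{\msw}\\
\hline
general & unnormalized & $n$ & & $n^{1/2-\epsilon}$ & $n^{1-\epsilon}$ (Thm~\ref{thm:general})\\
general & normalized & $\approx12\sqrt n$ & $5\sqrt n$ (Thm~\ref{thm:efx}) & $n^{1/3-\epsilon}$ & $n^{1/2-\epsilon}$ (Thm~\ref{thm:general})\\
constant & unnormalized & $n$ & $O(n^{2/3})$ (Thm~\ref{thm:fixed}) & $\Omega(n^{1/2})$ & $\Omega(n^{0.55})$ (Thm~\ref{thm:fixed})\\
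constant & normalized & $\approx12\sqrt n$ & $5\sqrt n$ (Thm~\ref{thm:efx}) & $\Omega(n^{1/4})$ & $\Omega(n^{0.46})$ (Thm~\ref{thm:fixed})\\
\hline
\multicolumn{6}{c}{\mswx}\\
\hline
$2$ & either & PTAS & FPTAS (Thm~\ref{thm:two}) & NP-hard & \\
general & unnormalized & $(2n+1)^*$ & $(1+\epsilon)n$, $n^*$ (Thm~\ref{thm:efx}) & $n^{1-\epsilon}$ & \\
general & normalized & $O(\sqrt n)^*$ & $5\sqrt n$ (Thm~\ref{thm:efx}) & $n^{1/2-\epsilon}$ & \\
\hline
\end{tabular}
\caption{Earlier bounds as reported in~\cite{BLLST}. A star marks pseudo-polynomial time.}\label{tab}
\end{table}

\subsection{Approximability for EF1 and EFX}
\paragraph{Two agents.}
We replace the PTAS for \mswx{} by an FPTAS.

\paragraph{General number of agents.}
Our main result is that, unless $\mathrm P=\mathrm{NP}$, the optimal exponent of $n$ for both problems is $1$ for unnormalized valuations and $1/2$ for normalized valuations. The hardness survives every multiplicative relaxation of fairness (Theorem~\ref{thm:bc}).

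\paragraph{Constant number of agents.}
One might expect the same exponents when $n$ is fixed, as happens for EFX. For unnormalized EF1 this is false: the exponent lies between $0.55$ and $2/3$. So neither of the earlier bounds, $\sqrt n$ and $n$, is tight. We do not determine the exact exponents for EF1 with fixed $n$.

\subsection{Price of EFX}
For unnormalized valuations, \cite{BLLST} placed the price of EFX between $n$ and $2n+1$. We show that it is $n$ (Theorem~\ref{thm:price}), the same as the price of EF1.

\section{Related Work}
\paragraph{Fair and efficient allocation.}
The closest work is~\cite{BLLST}. Earlier, Barman et al.~\cite{BGJKN} proved $m^{1-\epsilon}$-inapproximability of \msw, and Aziz et al.~\cite{AHMS} studied exact optimization. Later papers treat special cases, such as two types of agents~\cite{MCC} or few surplus items~\cite{LNT}.

From~\cite{BGJKN,BLLST} we take the ``super agents'' who carry almost all of the welfare. From~\cite{BLLST} we also take pairs of agents who share a partition instance, and the use of one common item for normalization. Amplifying a gap through tuples of vertices is standard~\cite{BSch}.

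\paragraph{Price of fairness.}
The price of EF1 is $\Theta(\sqrt n)$ for normalized valuations~\cite{BLMS,BBS} and $n$ in general~\cite{BLLST}. The price of EFX has the same orders~\cite{BLLST}, and its exact value was known for two agents~\cite{BLMS,LLLTT}.

\paragraph{Partial EFX allocations.}
Caragiannis, Gravin and Huang~\cite{CGH} obtained EFX with half of the optimal Nash welfare by discarding items. Chaudhury et al.~\cite{CKMS} introduced the \emph{most envious agent}. Both~\cite{BLLST} and Barman and Suzuki~\cite{BS} apply that idea separately inside each bundle of a reference allocation.

Section~\ref{sec:efx} owes two further ideas to~\cite{BS}. One is to control how the owner of a reference bundle values the pieces that others take from it; their invariant already yields the bound $n+1$ on the price of EFX. The other is to restrict exchanges to intervals, which they use to compute EF1 allocations in polynomial time. We add utility floors, which give the exact bound $n$, and we keep exact EFX in polynomial time.

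\section{Preliminaries}
The agents are $N=[n]$ and the items are $M=[m]$. Agent $i$ has an additive valuation $v_i$ with nonnegative rational values. Valuations are \emph{normalized} if $v_i(M)=1$ for all $i$. An \emph{allocation} $\A=(A_1,\dots,A_n)$ consists of pairwise disjoint bundles, and it is \emph{complete} if they cover $M$. Its welfare is $\SW(\A)=\sum_iv_i(A_i)$.

\begin{definition}
Given $\A$, agent $i$ \emph{envies} a set $S$ if $v_i(A_i)<v_i(S)$. She \emph{EF1-envies} (resp.\ \emph{EFX-envies}) a nonempty set $S$ if she envies $S\setminus\{g\}$ for every (resp.\ some) $g\in S$. The allocation is \emph{EF1} (resp.\ \emph{EFX}) if no agent EF1-envies (resp.\ EFX-envies) a bundle. For $\beta\in(0,1]$, the \emph{$\beta$-approximate} versions compare $v_i(A_i)$ with $\beta\,v_i(S\setminus\{g\})$ instead.
\end{definition}

An agent who does not EF1-envy a set does not EF1-envy any of its subsets. Both notions are unaffected by rescaling an agent's valuation.

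\begin{problem}
\msw{} (resp.\ \mswx) asks for an EF1 (resp.\ EFX) allocation of maximum welfare. We denote this maximum by $\OPT$.
\end{problem}

Partial allocations are allowed, as in~\cite{BLLST}. Let $\MSW=\sum_g\max_iv_i(g)\ge\OPT$. The \emph{price} of a fairness notion is the supremum of $\MSW/\OPT$ over instances with $n$ agents. We use the following known results.

\begin{lemma}[\cite{LMMS,BLLST}]\label{lem:complete}
From an EF1 allocation one can compute in polynomial time a complete EF1 allocation of at least the same welfare. For $n=2$ the same holds for EFX.
\end{lemma}

\begin{lemma}[\cite{BLLST}]\label{lem:bc}
For fixed $n$ and $\beta<1$, one can compute in polynomial time a $\beta$-approximately EF1 allocation whose welfare is at least that of every EF1 allocation.
\end{lemma}

\begin{lemma}[\cite{Has,Zuc}]\label{lem:is}
Let $\alpha(G)$ be the independence number of a graph $G$ on $k$ vertices. For every $\eta\in(0,1/2)$ it is NP-hard to distinguish $\alpha(G)\ge k^{1-\eta}$ from $\alpha(G)\le k^\eta$.
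\end{lemma}

The \emph{partition problem} asks whether given positive integers can be split into two groups of equal sum. It is NP-complete~\cite{Karp}.

\section{Maximizing Social Welfare with Two Agents}
\begin{theorem}\label{thm:two}
\mswx{} with two agents admits an FPTAS.
\end{theorem}

Let $V=v_1(M)+v_2(M)>0$. If $\OPT$ is close to $V/2$, cut-and-choose suffices. Otherwise one agent is far from envious in the optimum, so her values can be rounded while the other's are kept exact. The first case also follows from known two-agent lotteries~\cite{BLLLT}; we give a direct proof.

\begin{proposition}\label{prop:half}
For $\delta\in(0,1)$, an EFX allocation of welfare at least $(1-\delta)V/2$ can be found in time polynomial in the input size and $1/\delta$. In particular, $\OPT\ge V/2$.
\end{proposition}
\begin{proof}
Let $\sigma_i$ be the largest $v_i$-value of the poorer side of a bipartition of $M$. The knapsack FPTAS~\cite{Vaz} finds a bipartition whose poorer side is worth at least $(1-\delta)\sigma_i$.

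Let $\Delta$ be the current difference between the two sides. While the richer side has an item worth less than $\Delta$, move the most valuable such item across. This never increases $\Delta$. If moving $g$ changes which side is richer, the new difference is $2v_i(g)-\Delta<v_i(g)$. So the values of the moved items never increase, and they drop strictly after each such change. Hence no item moves twice. At the end, agent $i$ has no EFX-envy whichever side she receives.

Let the other agent $j$ choose a side. The result is EFX, and $j$ receives at least $v_j(M)-\sigma_j$. The allocations obtained for $i=1$ and $i=2$ have total welfare at least $V-\delta(\sigma_1+\sigma_2)\ge(1-\delta)V$. Return the better one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\delta=\epsilon/6$. Round each $v_1(g)$ down to a multiple of $\delta V/m$. For every $\theta\in\{v_2(g):g\in M\}$ and every possible rounded total, use dynamic programming to find a set $S\subseteq\{g:v_2(g)\ge\theta\}$ with that total and minimum $v_2(S)$. Record $(S,M\setminus S)$ as a candidate. Repeat with the agents exchanged, add the allocation of Proposition~\ref{prop:half}, and output the best candidate that is EFX. There are at most $m/\delta+1$ rounded totals, so the running time is as required.

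We show that the loss is at most $3\delta V\le\epsilon\,\OPT$. If $\OPT\le(1/2+2\delta)V$, this follows from Proposition~\ref{prop:half}. Otherwise let $\A^*$ be a complete optimal allocation (Lemma~\ref{lem:complete}). By symmetry we may assume $v_1(A_1^*)>v_1(M)/2+\delta V$.

Consider the set $S$ found for $\theta=\min_{g\in A_1^*}v_2(g)$ and the rounded total of $A_1^*$. Then
\[
v_1(S)\ge v_1(A_1^*)-\delta V>v_1(M)/2\qquad\text{and}\qquad v_2(S)\le v_2(A_1^*).
\]
So agent 1 is not envious. For each $g\in S$, since $\A^*$ is EFX,
\[
v_2(S\setminus\{g\})\le v_2(A_1^*)-\theta\le v_2(A_2^*)\le v_2(M\setminus S).
\]
Thus $(S,M\setminus S)$ is EFX and has welfare at least $\OPT-\delta V$.
\end{proof}

\section{\mswx{} for More Than Two Agents}\label{sec:efx}
\begin{theorem}\label{thm:efx}
One can compute an EFX allocation of welfare at least
\begin{enumerate}
\item $\MSW/((1+\epsilon)n)$ in polynomial time, for every fixed $\epsilon>0$;
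\item $\MSW/n$ in pseudo-polynomial time;
\item $\MSW/(5\sqrt n)$ in polynomial time, if the valuations are normalized.
\end{enumerate}
\end{theorem}

Our algorithms share one subroutine, a variant of the most-envious-agent step~\cite{CKMS}. Fix a set $H\subseteq N$ of \emph{objectors} and a \emph{floor} $f_j\ge0$ for each agent. In the current allocation, the \emph{level} of $j$ is $u_j=\max\{f_j,v_j(A_j)\}$. A set $T$ is \emph{safe} if $v_j(T\setminus\{g\})\le u_j$ for all $j\in H$ and $g\in T$. Write $S_j[k]$ for the $k$ items of $S$ that $j$ values most, with ties broken by index.

\paragraph{Subroutine $\Offer(i,S)$.}
Here $S$ is a set of unallocated items that agent $i$ envies.
\begin{itemize}
\item If $v_j(S_j[k])>u_j$ for some $j\in H$ and $k<|S|$, take such a pair with the least $k$ and set $A_j\gets S_j[k]$. We say that $j$ \emph{objects}.
\item Otherwise set $A_i\gets S$.
\end{itemize}
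In both cases the recipient's previous bundle becomes unallocated.

\begin{proposition}\label{prop:offer}
An offer strictly raises the recipient's utility and changes no other utility. The new bundle is safe, and safe sets remain safe. If all offered sets belong to a fixed family of size $F$, then at most $nmF$ offers occur.
\end{proposition}
\begin{proof}
The first claim is immediate. It implies that levels never fall, so safe sets remain safe. If the new bundle has $k$ items, then $v_j(S_j[k-1])\le u_j$ for all $j\in H$, so it is safe. Every bundle that agent $j$ receives has the form $S_j[k]$. There are at most $mF$ such sets, and she never receives one twice.
\end{proof}

It therefore suffices to find small families of offers that guarantee high welfare.

\subsection{Unnormalized Valuations}
Parts 1 and 2 of Theorem~\ref{thm:efx} follow by applying the next lemma to an allocation of welfare $\MSW$.

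\begin{lemma}\label{lem:atoms}
For every allocation $(O_1,\dots,O_n)$ and $\epsilon\ge0$ there is an EFX allocation $\A$ with
\[
v_i(A_i)\ge t_i:=\frac{v_i(O_i)}{(1+\epsilon)n}\qquad\text{for all }i.
\]
It can be computed in polynomial time for fixed $\epsilon>0$, and in pseudo-polynomial time for $\epsilon=0$.
\end{lemma}
\begin{proof}
Split each $O_i$ into \emph{atoms}: start with singletons, and merge two atoms as long as both have $v_i$-value at most $\epsilon t_i/2$. Then every atom with several items is worth at most $\epsilon t_i$, and at most one atom is worth $\epsilon t_i/2$ or less. For $t_i>0$, a \emph{package} of $i$ is the union of an inclusion-minimal collection of her atoms with total value at least $t_i$.

Set $H=N$ and $f_j=t_j$, and start with empty bundles. While some agent $i$ has $v_i(A_i)<t_i$, call $\Offer(i,S)$ for a package $S$ of $i$ that is entirely unallocated.

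We show that such a package exists. Every recipient $j$ gets value at least $t_j$, so $A_i=\emptyset$. Hence at most $n-1$ bundles meet $O_i$. Each such bundle $T$ came from an objection, so it is a proper subset of a package $S'$ of $i$. There are two cases.
\begin{itemize}
\item If all atoms of $S'$ are singletons, the atoms meeting $T$ have total value $v_i(T)<t_i$, by minimality.
\item Otherwise $S'$ has an atom worth at most $\epsilon t_i$, and minimality gives $v_i(S')<(1+\epsilon)t_i$.
\end{itemize}
So the entirely unallocated atoms of $O_i$ are worth at least $v_i(O_i)-(n-1)(1+\epsilon)t_i\ge t_i$. A package is found among them by greedy deletion.

At termination $u_j=v_j(A_j)\ge t_j$ for all $j$. All bundles are safe, so the allocation is EFX.

Let $\epsilon>0$. After deleting the least valuable atom of a package, the remaining atoms are worth more than $\epsilon t_i/2$ each and less than $t_i$ together. Thus a package has at most $2/\epsilon+1$ atoms, and Proposition~\ref{prop:offer} applies with $F\le(m+1)^{2/\epsilon+1}$. For $\epsilon=0$, scale the values to integers; every offer then raises the welfare by at least one.
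\end{proof}

\subsection{Normalized Valuations}
Here we need the agents to lose only a constant factor on average. We will use this again in Section~\ref{sec:round}.

\begin{lemma}\label{lem:intervals}
Given an allocation $(O_1,\dots,O_n)$, one can compute in polynomial time an EFX allocation $\A$ of a subset of $\bigcup_iO_i$, and integers $d_i\ge1$, such that $v_i(A_i)\ge v_i(O_i)/d_i$ for all $i$ and $\sum_id_i\le4n$.
\end{lemma}
\begin{proof}
Arrange each $O_i$ on a line. Set $H=N$, set all floors to zero, and start with empty bundles. We offer only intervals. An offered interval is \emph{reserved} for as long as the bundle cut from it is held. While some agent $i$ envies an interval of $O_i$ that avoids all reserved intervals, take an inclusion-minimal such interval $S$ and call $\Offer(i,S)$. By Proposition~\ref{prop:offer}, this ends with an EFX allocation after at most $nm^3$ offers.

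Every reserved interval $S\subseteq O_i$ satisfies $v_i(S)\le2v_i(A_i)$. Indeed, if nobody objected, then $i$ received $S$. If somebody objected, then $|S|\ge2$, so $S$ is the union of two shorter intervals that $i$ did not envy. In both cases her utility has not fallen since.

Suppose that $O_i$ contains $n_i$ reserved intervals at the end. The rest of $O_i$ consists of at most $n_i+1$ intervals, and $i$ envies none of them. Hence $d_i=3n_i+1$ works, and $\sum_in_i\le n$ gives the bound on the sum.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem~\ref{thm:efx}]
Suppose that $0\le w_i\le\min\{v_i(O_i),W\}$ for all $i$. By Cauchy--Schwarz, the output of Lemma~\ref{lem:intervals} satisfies
\begin{equation}\label{eq:cs}
\Big(\sum_iw_i\Big)^2\le\sum_i\frac{w_i}{d_i}\cdot\sum_iw_id_i\le4nW\cdot\SW(\A).
\end{equation}
We return the best of three EFX allocations. The first comes from applying Lemma~\ref{lem:intervals} to an allocation of welfare $\MSW$. By \eqref{eq:cs} with $W=1$, its welfare is at least $\MSW^2/(4n)$.

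For the other two, add worthless items so that $n$ divides $m$. Let $G_i$ be the $n$ items that $i$ values most, and put $w_i=(1-v_i(G_i))/n$ and $w=\sum_iw_i$. In a round-robin allocation, agent $i$'s $r$-th pick is worth at least her $rn$-th best item, so she receives at least $w_i$. Applying Lemma~\ref{lem:intervals} to this allocation gives welfare at least $w^2/4$, by \eqref{eq:cs} with $W=1/n$.

The third allocation is a maximum-weight matching of agents to single items, as in~\cite{BBS}. Putting weight $1/n$ on each pair $(i,g)$ with $g\in G_i$ gives a fractional matching of value $1-w$. So this allocation has welfare at least $1-w$.

Since $\max\{w^2/4,1-w\}\ge1/6$, the best of the three welfares, $Z$, satisfies $Z^2\ge\frac16\cdot\frac{\MSW^2}{4n}$. Hence $Z\ge\MSW/(5\sqrt n)$.
\end{proof}

\section{\msw{} for More Than Two Agents}
This section proves the following two theorems. The exponents in the first match the $n$-approximation of~\cite{BLLST} and the $O(\sqrt n)$-approximation of~\cite{BBS}.

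\begin{theorem}\label{thm:general}
For every $\epsilon>0$, it is NP-hard to approximate \msw{} within $n^{1-\epsilon}$, and within $n^{1/2-\epsilon}$ for normalized valuations. This holds even if the values are written in unary.
\end{theorem}

\begin{theorem}\label{thm:fixed}
For every fixed $n$, \msw{} has a polynomial-time $1600\,n^{2/3}$-approximation algorithm. There is an absolute constant $c_0>0$ such that, for every sufficiently large fixed $n$, it is NP-hard to approximate within $c_0n^{0.55}$, and within $c_0n^{0.46}$ for normalized valuations.
\end{theorem}

\subsection{Inapproximability for General Number of Agents}\label{sec:general}
The earlier unnormalized reductions spend one agent on each conflicting pair of items. Keeping a super agent from $R$ items then costs about $R^2$ agents. We instead let the items be $t$-tuples of vertices of a much smaller graph. One empty-handed agent blocks all tuples through a vertex, and $O(R)$ agents per edge of the small graph ensure that such agents exist.

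\paragraph{The construction.}
Let $G=(V,E)$ have $k\ge3$ vertices. Fix an integer $t\ge3$ and let $R=k^t$. One \emph{copy} consists of the following, where unspecified values are zero.
\begin{itemize}
\item There are $R$ \emph{prizes}, one for each tuple in $V^t$. A \emph{super agent} values each at $1/R$.
\item Each edge $e$ has $2R+1$ \emph{tokens}.
\item Each edge $e$ and endpoint $u\in e$ have a \emph{team} $T_{e,u}$ of $2R+1$ agents. A member values each token of $e$ at $R\delta$, and each prize having $u$ as a coordinate at $\delta$.
\end{itemize}
The unnormalized instance is a single copy. The normalized instance consists of $R$ disjoint copies and one further item, the \emph{jackpot}. Its value to each agent is whatever brings her total to $1$.

In both instances $\delta=1/(nmR^2)$, where $n$ and $m$ count all agents and items. Apart from the jackpot, the team members therefore contribute at most $1/R$ to the welfare. All values are multiples of $\delta$ in $[0,1]$, and $1/\delta$ is polynomial in $k$.

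\begin{proposition}\label{prop:yes}
There is an EFX allocation in which every super agent has utility $\alpha(G)^t/R$.
\end{proposition}
\begin{proof}
Let $I$ be a maximum independent set. In each copy, give the prizes in $I^t$ to the super agent. Write each edge as $e=\{u,u'\}$ with $u'\notin I$, and give one token of $e$ to each member of $T_{e,u}$. Allocate nothing else.

Only super agents can hold more than one item, and their bundles are worthless outside their own copy. A member of $T_{e,u}$ has utility $R\delta$, which is at least her value for all prizes. A member of $T_{e,u'}$ values no prize in $I^t$.
\end{proof}

Call an allocation \emph{weakly fair} if no agent with utility zero has positive value for two items of the same bundle. Every EF1 allocation is weakly fair.

\begin{proposition}\label{prop:no}
In a weakly fair allocation, consider a copy none of whose agents holds the jackpot. Its super agent has utility at most $(\alpha(G)^t+k)/R$.
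\end{proposition}
\begin{proof}
We refer only to the agents and items of this copy. Call $T_{e,u}$ \emph{served} if at least $R+1$ of its members hold a token of $e$. At most one of the two teams of an edge is served. Hence the set $I$ of vertices all of whose teams are served is independent.

Let $u\notin I$. Some team $T_{e,u}$ has at least $R+1$ members without a token of $e$. There are only $R$ prizes, so one of these members has utility zero. By weak fairness, the super agent holds at most one prize having $u$ as a coordinate. She therefore holds at most $k$ prizes outside $I^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:is} with $\eta=1/t$. Then $\alpha(G)^t\ge k^{t-1}$ for a YES instance and $\alpha(G)^t\le k$ for a NO instance.

The unnormalized instance has $n\le3k^{t+2}$ agents. For a YES instance, some EFX allocation has welfare at least $k^{t-1}/R$. For a NO instance, every weakly fair allocation has welfare at most $(2k+1)/R$.

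The normalized instance has $n\le3k^{2t+2}$ agents. For a YES instance, some EFX allocation has welfare at least $k^{t-1}$. For a NO instance, every weakly fair allocation has welfare at most $2k+3$. Here the super agents covered by Proposition~\ref{prop:no} contribute at most $2k$. The one possible remaining super agent, the jackpot, and the team members' other items contribute at most $1$ each.

In both cases the gap is at least $k^{t-2}/3$. Choose $t$ so that $t-2>(1-\epsilon)(t+2)$ and $t-2>(\frac12-\epsilon)(2t+2)$. For large $k$, the gap then exceeds $n^{1-\epsilon}$ and $n^{1/2-\epsilon}$, respectively.
\end{proof}

\subsection{Approximation Algorithm for Constant Number of Agents}\label{sec:round}
The algorithmic part of Theorem~\ref{thm:fixed} follows from Lemma~\ref{lem:bc} with $\beta=1/2$ and the next lemma, in which $n$ need not be fixed.

\begin{lemma}\label{lem:round}
Given a $\frac12$-approximately EF1 allocation $\mathcal O=(O_1,\dots,O_n)$, one can compute in polynomial time an EF1 allocation of welfare at least $\SW(\mathcal O)/(1600\,n^{2/3})$.
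\end{lemma}

We spend half of each bundle on an EFX allocation in which few agents lose much. We cut the other half into random pieces. The agents who lost little rarely EF1-envy a piece, and the others are too few to occupy all the pieces.

\begin{proof}
\emph{Step 1: a base allocation.}
Let $o_j=v_j(O_j)$, and let $h_j$ be the largest $v_j$-value of an item in $O_j$ (zero if $O_j=\emptyset$). Sort $O_j$ by decreasing $v_j$. Let $X_j$ and $Y_j$ be the items in odd and even positions. Then $v_j(X_j)\ge o_j/2$ and $v_j(Y_j)\ge(o_j-h_j)/2$.

Lemma~\ref{lem:intervals}, applied to $(X_1,\dots,X_n)$, gives an EFX allocation $\mathcal B$ with $b_i:=v_i(B_i)\ge o_i/(2d_i)$ and $\sum_id_i\le4n$. Since $\mathcal O$ is $\frac12$-approximately EF1, for all $i$ and all nonempty $Y_j$,
\begin{equation}\label{eq:tail}
v_i(Y_j)-\max_{g\in Y_j}v_i(g)\le2o_i\le4d_ib_i.
\end{equation}
Call $i$ \emph{light} if $d_i\le n^{1/3}$, and \emph{heavy} otherwise. There are at most $4n^{2/3}$ heavy agents, and $\sum_{i\text{ light}}d_i^2\le4n^{4/3}$.

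\emph{Step 2: cutting into pieces.}
Let $q$ be the power of two with $20n^{2/3}\le q<40n^{2/3}$, and put $\mu_j=v_j(Y_j)/q$. For each $j$ with $\mu_j>16h_j$, color the items of $Y_j$ with $q$ colors, uniformly and pairwise independently. A color class $P$ is \emph{good} if $v_j(P)\ge\mu_j/2$ and no light agent EF1-envies $P$ under $\mathcal B$. We claim that each class is good with probability at least $1/2$.

The value $v_j(P)$ has mean $\mu_j$ and variance at most $h_j\mu_j$. By Chebyshev's inequality, it is below $\mu_j/2$ with probability at most $4h_j/\mu_j\le1/4$.

Now fix a light agent $i$. If $b_i=0$, then by \eqref{eq:tail} she never EF1-envies $P$. Otherwise define additive weights $w(g)=\min\{1,v_i(g)/b_i\}$. By \eqref{eq:tail}, $w(Y_j)\le1+4d_i\le5d_i$. If $i$ EF1-envies $P$, then $w(P\setminus\{g\})\ge1$ for all $g\in P$, and so
\[
\sum_{g,g'\in P,\ g\ne g'}w(g)w(g')=\sum_{g\in P}w(g)\,w(P\setminus\{g\})\ge w(P)\ge1.
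\]
The left side has expectation at most $25d_i^2/q^2$. By Markov's inequality and a union bound, some light agent EF1-envies $P$ with probability at most $100n^{4/3}/q^2\le1/4$. This proves the claim.

Thus some coloring has at least $q/2$ good classes. To find one, identify the items with distinct elements of the smallest field of characteristic two with at least $\max\{m,q\}$ elements. Color $g$ by the first $\log_2q$ bits of $yg+z$, and try all pairs $(y,z)$ of field elements.

\emph{Step 3: offering the pieces.}
Start from $\mathcal B$, let $H$ be the set of heavy agents, and set all floors to zero. While some $j$ envies an entirely unallocated good class $P\subseteq Y_j$, call $\Offer(j,P)$. By Proposition~\ref{prop:offer}, this ends in polynomial time with an allocation $\A$.

All bundles are safe throughout, so no heavy agent EFX-envies a bundle. Every bundle is either a bundle of $\mathcal B$ or a subset of a good class. Since utilities never fall, no light agent EF1-envies a bundle. Hence $\A$ is EF1.

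Suppose $\mu_j>16h_j$. Only $j$ and the heavy agents can hold items of $Y_j$, each from at most one class. Since $q/2>|H|+1$, some good class is entirely unallocated, and so $v_j(A_j)\ge\mu_j/2$. Consequently every agent $j$, including those with $\mu_j\le16h_j$, satisfies
\[
v_j(A_j)+8h_j\ge\frac{\mu_j}2\ge\frac{o_j-h_j}{4q}.
\]
Summing gives $\SW(\A)+9\sum_jh_j\ge\SW(\mathcal O)/(4q)$. Giving each $j$ only her best item of $O_j$ is EF1 and has welfare $\sum_jh_j$. The better of this allocation and $\A$ has welfare at least $\SW(\mathcal O)/(40q)$.
\end{proof}

\subsection{Inapproximability for Constant Number of Agents}
A NO instance of partition forces only a tiny loss on some agents. We amplify it in stages, using the agents who lose in one stage to force larger losses in the next.

A \emph{gadget} is a polynomial-time map from partition instances to fair division instances with a fixed set of agents. Some of these agents are \emph{ports}, and the others are \emph{internal}. A \emph{placement} allocates the gadget's items among its agents and any number of outsiders. It is \emph{admissible} if all internal agents, with at most one exception, EF1-envy no bundle.

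\begin{definition}
A gadget with $p$ ports has \emph{gap} $L$ if the following hold.
\begin{itemize}
\item For a YES instance, some EF1 allocation gives every port utility at least $L$.
\item For a NO instance, in every admissible placement at least $p/2$ ports have utility less than $1$, and the ports' total utility is at most $2p$.
\end{itemize}
A pair $(b,a)$ with $0<b\le1$ and $a\ge0$ is \emph{attainable} if for every $c\ge1$ there is a $C$ such that, for all large $x$, some gadget has at most $Cx$ agents, at least $cx^b$ ports, and gap at least $x^a$.
\end{definition}

The pair $(1,0)$ is attainable. Take disjoint pairs of ports, and let each pair share its own copy of the partition instance, scaled to total value $2$.

\begin{lemma}\label{lem:amp}
Let $(b_1,a_1),\dots,(b_s,a_s)$ be attainable, with $a_r>0$ for $r\ge2$. Suppose that $a>\max_ra_r$ and $b=b_{s+1}$ satisfy
\[
b_1>\dots>b_{s+1}>0,\qquad b+a\le b_1,\qquad(r+1)(a-a_r)\le b_{r+1}\quad(1\le r\le s).
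\]
Then $(b,a)$ is attainable, by gadgets in which each port's value for all items equals the gap.
\end{lemma}

The construction creates a cascade. If many bundles contain $r+1$ new items, then even more agents must be compensated with $r$ new items each. After $s$ such steps the items run out.

\begin{proof}
\emph{The construction.}
Let $p=\lceil cx^b\rceil$, $L=\lceil x^a\rceil$ and $K=(s+1)L$. Create $p$ ports. Each has her own \emph{block} of $K$ new items, values these at $1/(s+1)$ each, and values nothing else. Let $Z$ be the union of the blocks.

For $r=1,\dots,s$, add a separate gadget $\Gamma_r$ with $O(x)$ agents, $p_r\ge c_rx^{b_r}$ ports, and gap at least $x^{a_r}$. All of its agents become internal, and its former ports are called \emph{$r$-helpers}. In each block, an $r$-helper values $\ell_r=\lfloor x^{a_r}\rfloor+1$ items at $1$ each. These items are chosen below. All other new values are zero. For large $x$ we have $r<\ell_r\le K$.

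Put $\pi_r=((\ell_r-r)/K)^{r+1}$, $B_r=\lceil8/\pi_r\rceil$ and $B_0=|Z|+1$. For $r\ge1$ we have $B_r=O(x^{b_{r+1}})$, with a constant independent of $c$ and the $c_r$. Also $B_0=O(cx^{b_1})$. So by first increasing $c$ and then choosing the constants $c_r$, we can ensure
\begin{equation}\label{eq:sizes}
p\ge2B_s\qquad\text{and}\qquad p_r\ge4B_{r-1}+4\quad(1\le r\le s).
\end{equation}
The total number of agents is $O(x)$.

\emph{The helpers' items.}
A helper \emph{covers} a subset of $Z$ if she values all its items. We choose the valued items so that, for each $r$:
\begin{quote}
$(*)$ For every family of $B_r$ disjoint $(r+1)$-subsets of $Z$, fewer than $p_r/4$ of the $r$-helpers cover no member of the family.
\end{quote}
Pick a uniformly random $\ell_r$-subset independently for each helper and block. A helper covers a given $(r+1)$-set with probability at least $\pi_r$. The indicators of her valued items are negatively associated, being independent samples without replacement. Hence decreasing events that depend on disjoint sets of items occur together with at most the product of their probabilities~\cite{JP}. So she misses all members of a given family with probability at most $e^{-\pi_rB_r}$.

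By a union bound, $(*)$ fails with probability at most
\[
|Z|^{(r+1)B_r}\cdot2^{p_r}\cdot e^{-\pi_rB_rp_r/4}\le(2/e)^{p_r}<1.
\]
Here we used $\pi_rB_r\ge8$ and $\pi_rp_r\ge8(r+1)\ln|Z|$. The latter holds for large $x$, because $\pi_rp_r=\Omega(x^{b_r-b_{r+1}})$. A choice satisfying $(*)$ does not depend on the partition instance, so it is a fixed part of the gadget.

\emph{YES instance.}
Use the promised allocation in each $\Gamma_r$, and give each port her block, which is worth $L$. After one valued item is removed, a block is worth $\ell_r-1\le x^{a_r}$ to an $r$-helper. This is at most her utility, so the allocation is EF1.

\emph{NO instance.}
Take an admissible placement. Its restriction to the items of $\Gamma_r$ is admissible for $\Gamma_r$, since the internal agents of $\Gamma_r$ value no other items. So at least $p_r/2$ of the $r$-helpers get less than $1$ from items outside $Z$. Call them \emph{poor}.

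Let $Q_r=\sum_A\lfloor|A\cap Z|/r\rfloor$, summed over all bundles $A$. We prove $Q_{r+1}<B_r$ for $r=0,\dots,s$ by induction. For $r=0$ we have $Q_1\le|Z|<B_0$.

Let $r\ge1$ and suppose $Q_{r+1}\ge B_r$. Then there are $B_r$ disjoint $(r+1)$-subsets of $Z$, each inside one bundle. By $(*)$ and \eqref{eq:sizes}, at least $p_r/4-1\ge B_{r-1}$ of the $r$-helpers are poor, cover one of these sets, and EF1-envy no bundle. Each of them has utility at least $r$. Being poor, she gets more than $r-1$ from $Z$, so she holds at least $r$ items of $Z$. Thus $Q_r\ge B_{r-1}$, contradicting the induction hypothesis.

Hence $Q_{s+1}<B_s\le p/2$. A port with $z$ items of $Z$ has utility less than $\lfloor z/(s+1)\rfloor+1$. So fewer than $p/2$ ports have utility at least $1$, and the ports' total utility is less than $2p$.
\end{proof}

\begin{proof}[Proof of the hardness part of Theorem~\ref{thm:fixed}]
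Apply Lemma~\ref{lem:amp} to the rows below in order. Every input pair is $(1,0)$ or comes from an earlier row, and the hypotheses are checked by substitution.
\begin{center}
\begin{tabular}{l|l}
\hline
attainable $(b,a)$ & inputs $(b_1,a_1),\dots,(b_s,a_s)$\\
\hline
$(1-a,a)$, $0<a\le\frac13$ & $(1,0)$\\
$(1-a,a)$, $\frac13<a\le\frac25$ & $(1,0),\ (.80,.20)$\\
$(.46,.46)$ & $(.92,.08),\ (.76,.24),\ (.66,.34),\ (.60,.40)$\\
$(.36,.49)$ & $(.85,.15),\ (.68,.32),\ (.60,.40)$\\
$(.30,.51)$ & $(.81,.19),\ (.64,.36),\ (.46,.46)$\\
$(.24,.53)$ & $(.77,.23),\ (.60,.40),\ (.46,.46),\ (.36,.49)$\\
$(.20,.55)$ & $(.75,.25),\ (.60,.40),\ (.46,.46),\ (.36,.49),\ (.30,.51),\ (.24,.53)$\\
\hline
\end{tabular}
\end{center}
Take a gadget from one of these rows, with $c=1$ and $x=n/C$. It has $p\ge x^b$ ports and gap $L\ge x^a$. Add agents who value none of its items until there are exactly $n$ agents. Scale the valuation of every non-port to total at most $1/n$. Then add a jackpot item that brings each of these totals to $1$ and is worthless to the ports.

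Every EF1 allocation induces an admissible placement, the possible exception being the holder of the jackpot. The non-ports contribute at most $2$ to the welfare. So $\OPT\ge pL$ for a YES instance and $\OPT\le2p+2$ for a NO instance. The ratio is at least $L/4$, which is $\Omega(n^{0.55})$ for the last row.

For normalized valuations, also divide the ports' values by $L$. The two bounds become $p$ and $2p/L+2$. Their ratio is at least $\min\{p,L\}/4$, which is $\Omega(n^{0.46})$ for the third row.
\end{proof}

\section{Bi-Criteria Optimization}
A \emph{$(\rho,\beta)$-bi-criteria algorithm} returns a $\beta$-approximately fair allocation of welfare at least $\OPT/\rho$, where $\OPT$ refers to exact fairness. Bu et al.~\cite{BLLST} ruled out $(n^{1/2-\epsilon},\epsilon)$ for EF1 and $(n^{1-\epsilon},\frac12+\epsilon)$ for EFX. In fact no positive $\beta$ improves the exponent.

\begin{theorem}\label{thm:bc}
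Fix $\epsilon>0$, and let $\beta\in(0,1]$ be arbitrary, possibly depending on the instance. Unless $\mathrm P=\mathrm{NP}$, neither \msw{} nor \mswx{} has a pseudo-polynomial-time $(n^{1-\epsilon},\beta)$-bi-criteria algorithm. For normalized valuations the same holds for $(n^{1/2-\epsilon},\beta)$.
\end{theorem}
\begin{proof}
Every $\beta$-approximately EF1 or EFX allocation is weakly fair. In Section~\ref{sec:general}, the allocation for a YES instance is EFX, and the bound for a NO instance covers all weakly fair allocations. So the welfare of the algorithm's output would distinguish the two cases.
\end{proof}

\section{Price of EFX}
\begin{theorem}\label{thm:price}
For every $n$, the price of EFX for unnormalized valuations is exactly $n$.
\end{theorem}
\begin{proof}
Part 2 of Theorem~\ref{thm:efx} gives the upper bound. For the lower bound we recall the example of~\cite{BLLST}. There are $n$ items, each worth $1$ to agent 1 and a small $\eta>0$ to everyone else, so $\MSW=n$. If agent 1 holds two or more items, some other agent has nothing and EFX-envies her. Hence $\OPT\le1+n\eta$. Now let $\eta\to0$.
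\end{proof}

\section{Conclusion and Future Work}
When the number of agents is part of the input, the best polynomial-time ratio under EF1 or EFX has the same exponent as the price of fairness. When it is fixed, unnormalized EF1 admits a polynomially better ratio.

Two questions remain. The first is to find the exponents for EF1 with a fixed number of agents, which lie in $[0.55,2/3]$ for unnormalized and in $[0.46,1/2]$ for normalized valuations. The second is whether an EFX allocation of welfare $\MSW/n$, with no $\epsilon$ loss, can be computed in polynomial time.

\end{document}
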